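\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\title{Kolmogorov widths of anisotropic finite-dimensional balls: case of an infinite outer exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

\begin{document}
\maketitle

\begin{abstract}
Order estimates and sharp asymptotics are obtained for the Kolmogorov and linear $n$-widths of $B^{\overline m,k}_{\overline p,1}$ in $l^{\overline m,k}_{\overline q,\infty}$. Any fixed accuracy is attained in dimension $O(m)$, where $m$ is the block size, if the number $k$ of blocks is polynomial in $m$; for $p=q<2$ this condition is also necessary. For balls with outer exponent $\theta>1$ a new order $(m/n)^{1/(2\theta)}$ is found.
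\end{abstract}

\section{Introduction}

This paper deals with the widths of anisotropic balls and of their intersections in a mixed norm whose last exponent is infinite. When all exponents of the norm lie in $[2,\infty)$, the orders were found by Vasil'eva \cite{vas_one, vas_inters}. For an infinite exponent the problem contains the classical question on the widths of the octahedron in $l_\infty^k$, where a factor depending on $\log k$ cannot be avoided. We show that the picture changes when the coordinates are replaced by large blocks. The logarithm disappears, the simplest lower bound becomes asymptotically sharp, and a new power of $n$ arises.

Let $\overline m=(m_1,\dots,m_d)\in\N^d$, $m=m_1\cdots m_d$, $\overline p\in[1,\infty]^d$. The norm $\|\cdot\|_{\overline p}$ on $\R^m$ is obtained by taking the $l_{p_1}$-norm in the first index, then the $l_{p_2}$-norm in the second one, and so on. A vector $x\in\R^{mk}$ consists of blocks $x[1],\dots,x[k]\in\R^m$, and we put
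$$
\|x\|_{\overline p,\theta}=\bigl\|(\|x[j]\|_{\overline p})_{j=1}^k\bigr\|_{l_\theta^k}.
$$
This space is denoted by $l^{\overline m,k}_{\overline p,\theta}$, and its unit ball by $B^{\overline m,k}_{\overline p,\theta}$. For $d=1$ the bars are omitted. The Euclidean norm is denoted by $|\cdot|$.

\begin{Def}
The Kolmogorov and the linear $n$-widths of a set $M$ in a normed space $X$ are
$$
d_n(M,X)=\inf_{\dim L\le n}\ \sup_{x\in M}\ \inf_{y\in L}\|x-y\|,\qquad
\lambda_n(M,X)=\inf_{{\rm rk}\,P\le n}\ \sup_{x\in M}\|x-Px\|,
$$
where $L$ runs over linear subspaces of $X$ and $P$ over bounded linear operators on $X$.
\end{Def}

We write $f\lesssim g$ if $f\le Cg$ with an absolute constant $C$; parameters on which $C$ may depend are placed under the sign. The symbols $\gtrsim$, $\asymp$ are understood in the same way, and $f\sim g$ means that $f/g\to1$. Throughout, $\log x=\max\{1,\log_2x\}$.

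For finite $q$ the orders of $d_n(B_p^k,l_q^k)$ are known \cite{gluskin}. For $q=\infty$ we recall the following facts, which are needed only for comparison.

\begin{trma}\label{scalar}
Let $1\le n\le k/2$.
\begin{enumerate}
\item {\rm (see \cite{kashin, hollig}).} If $k\le n^a$, then $d_n(B_1^k,l_\infty^k)\underset{a}{\asymp}n^{-1/2}$.
\item {\rm (see \cite{garn_glus}).} $d_n(B_2^k,l_\infty^k)\asymp\min\{1,\,n^{-1/2}\log^{1/2}(k/n)\}$.
\item {\rm (see, e.g., \cite{alon}).} If $d_n(B_1^k,l_\infty^k)\le1/3$, then $n\gtrsim\log k$.
\end{enumerate}
\end{trma}

For mixed norms with two indices, some cases with an infinite exponent follow by duality from the results of Dirksen and Ullrich \cite{dir_ull}. Malykhin and Ryutin \cite{mal_rjut} described all exponents for which the ball is rigid; their paper also surveys the known orders.

We will assume that every $q_j$ lies between $p_j$ and $2$:
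\begin{align}\label{cond}
2\le q_j\le p_j\le\infty\quad\text{or}\quad1\le p_j\le q_j\le2,\qquad j=1,\dots,d.
\end{align}
In particular, any $\overline p=\overline q$ is allowed. We set $R=\prod_{j=1}^dm_j^{(1/q_j-1/p_j)_+}$; then $\|x\|_{\overline q}\le R\|x\|_{\overline p}$.

The obvious way to approximate $B^{\overline m,k}_{\overline p,1}$ in $l^{\overline m,k}_{\overline q,\infty}$ is to use a good subspace for $B_1^k$ in each of the $m$ inner coordinates. By Theorem \ref{scalar}, this gives the error $R(m/n)^{1/2}\log^{1/2}k$. Assertion 1 removes the logarithm if $k$ is polynomial in the ratio $n/m$. By assertion 3, such subspaces are useless when $n/m$ is small compared with $\log k$. Our first result shows that polynomial growth in $n$ is enough, apart from an iterated logarithm in a short range.

\begin{Trm}\label{main}
Let \eqref{cond} hold, $a\ge1$, $m\le n\le mk/2$, $k\le n^a$. Then
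$$
\frac R3\sqrt{\frac mn}\le d_n(B^{\overline m,k}_{\overline p,1},\,l^{\overline m,k}_{\overline q,\infty})\le\lambda_n(B^{\overline m,k}_{\overline p,1},\,l^{\overline m,k}_{\overline q,\infty})\underset{a,d}{\lesssim}\omega R\sqrt{\frac mn}.
$$
Here $\omega=1$ if $n\ge m\log^3m$ or $100\,d\log k\le\log m/\log\log m$. In the remaining cases $\omega=\min\{(n/m)^{1/6},\,(\log\log m)^{1/2}\}$.
\end{Trm}

In a smaller range the constant can be found as well.

\begin{Trm}\label{sharp}
Let $d$ be fixed, let \eqref{cond} hold, and let $n/m\to\infty$, $n/(mk)\to0$. Suppose that either {\rm a)} $\log k=o(\log m/\log\log m)$, or {\rm b)} $k\le m^{1/(4d)}$ and $n\ge m\log^7m$. Then
$$
d_n(B^{\overline m,k}_{\overline p,1},\,l^{\overline m,k}_{\overline q,\infty})\sim\lambda_n(B^{\overline m,k}_{\overline p,1},\,l^{\overline m,k}_{\overline q,\infty})\sim R\sqrt{m/n}.
$$
\end{Trm}

Polynomial growth of $k$ is the exact threshold for approximation in dimension $O(m)$.

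\begin{Trm}\label{threshold}
\begin{enumerate}
\item For any $a\ge1$, $\eps>0$ there is $K\in\N$ such that $\lambda_{Km}(B^{m,k}_{p,1},l^{m,k}_{p,\infty})\le\eps$ for all $k\le m^a$, $1\le p\le\infty$.
\item Let $1\le p<2$, $K\in\N$ and $d_{Km}(B^{m,k}_{p,1},l^{m,k}_{p,\infty})\le1/3$. Then $k\le(2m)^{a}$, where $a=a(p,K)$. For $2<p\le\infty$ the same is true with $\lambda_{Km}$ in place of $d_{Km}$.
\end{enumerate}
\end{Trm}

Now let $\mathcal A$ be a nonempty set, and let $\nu_\alpha>0$, $1\le\theta_\alpha\le\infty$ for $\alpha\in\mathcal A$. We set
\begin{align}\label{m_def}
M=\cap_{\alpha\in\mathcal A}\,\nu_\alpha B^{m,k}_{1,\theta_\alpha}.
\end{align}

\begin{Trm}\label{inters}
For each $K\ge1$ there is $k_0(K)$ with the following property. If $k\ge k_0(K)$, $100\log k\le\log m/\log\log m$ and $n=\lfloor Km\rfloor$, then
\begin{align}\label{inters_eq}
d_n(M,\,l^{m,k}_{1,\infty})\asymp\inf_{\alpha\in\mathcal A}\nu_\alpha K^{-1/(2\theta_\alpha)}.
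\end{align}
The constants in \eqref{inters_eq} are absolute. The upper estimate remains true if the inner exponent $1$ is replaced by any $p\in[1,\infty]$, both in the balls and in the norm.
\end{Trm}

For comparison, the $K$-width of $B_\theta^k$ in $l_\infty^k$ is of order $1$ when $k$ is large. For $k$ polynomial in $K$ it equals $K^{-\min\{1/\theta,1/2\}}$ up to logarithms. The order in \eqref{inters_eq} differs from both if $1<\theta<\infty$. Taking $p=\infty$, we also see that the logarithmic factor of Garnaev and Gluskin does not extend to anisotropic balls in the uniform norm, even if all exponents of the ball are at least $2$.

Three questions are not settled here. We do not know whether $\omega$ can be omitted in Theorem \ref{main}. The lower estimate in Theorem \ref{inters} is proved only for the inner exponent $1$. Finally, nothing new is obtained for $m=1$, where the order of $d_n(B_1^k,l_\infty^k)$ for superpolynomial $k$ remains unknown.

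The approximating operators are Gram matrices of special set systems, and several known ideas enter their construction. Graphs of polynomials were used for $m=1$ by Kautz and Singleton \cite{ks} and by DeVore \cite{devore}. Lemma \ref{cyclic} adapts the construction of Ruzsa--Szemer\'edi graphs by Fischer et al.\ \cite{fischer}. The fact that a sum of small squares does not vanish modulo a large prime goes back to Behrend \cite{behrend}; for $r=1$ the identity in Lemma \ref{curves} is a form of the matching vector families of Dvir, Gopalan and Yekhanin \cite{dgy}. The main new step is the passage from lines to curves and the composition of systems in Lemma \ref{curves}. Indyk and Razenshteyn \cite{ind_raz} removed a logarithm for a related problem, the $l_1$-isometry property on block-sparse vectors. That property gives for the widths only a bound close to $1/2$.

In \S2 we prove the lower estimate for one ball and reduce the upper estimates to a problem on set systems. These systems are constructed in \S3. In \S4 we derive the upper estimates and two corollaries. The necessity of polynomial growth is proved in \S5, and the lower estimate for the set $M$ in \S6.

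\section{Auxiliary assertions and the lower estimate for one ball}

The next lemma is a block version of the trace argument of Welch \cite{welch}.

\begin{Lem}\label{lower}
Let \eqref{cond} hold, $1\le n\le mk$, $w=(m/n-1/k)^{1/2}$. Then
$$
d_n(B^{\overline m,k}_{\overline p,1},\,l^{\overline m,k}_{\overline q,\infty})\ge R\,\frac{w}{1+w}.
$$
\end{Lem}
\begin{proof}
Let $I=\{j:\;2\le q_j\le p_j\}$ and $\rho=\prod_{j\in I}m_j^{1/q_j-1/2}$. By \eqref{cond}, $\|y\|_{\overline q}\ge\rho|y|$ for $y\in\R^m$.

We define a random vector $e\in\R^{mk}$. Choose uniformly a block and the values of all indices $j\notin I$. On the $\prod_{j\in I}m_j$ coordinates so obtained put independent random signs multiplied by $\prod_{j\in I}m_j^{-1/2}$, and put zeros elsewhere. Then $|e|=1$, $\|e\|_{\overline p,1}=\rho/R$, and the covariance matrix of $e$ is $(mk)^{-1}{\rm Id}$.

Let a subspace $L$, $\dim L\le n$, approximate the ball with error $R\eps$, where $\eps<1$. Let $\Pi$ be the orthogonal projection onto $L$. For some value of $e$ we have $|\Pi e|^2\le n/(mk)$. There is $y\in L$ such that $|y[j]-e[j]|\le\eps$ for all $j$. For $t=\langle y,e\rangle$ we get
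$$
t\ge1-\eps,\qquad t^2\le\frac{n}{mk}|y|^2,\qquad|y|^2-t^2\le|y-e|^2\le k\eps^2.
$$
Hence $(1-\eps)^2(mk/n-1)\le k\eps^2$, i.e., $\eps\ge w/(1+w)$.
\end{proof}

For $m\le n\le mk/2$ we have $\sqrt{m/(2n)}\le w\le1$. So Lemma \ref{lower} gives the lower estimates in Theorems \ref{main} and \ref{sharp}.

\begin{Def}
A $(k,m,n,\eps)$-system consists of a set $X$, $\#X\le n$, and of subsets $T_{i,t}\subset X$ $(1\le i\le k$, $1\le t\le m)$ of the same cardinality $\kappa\ge1$, such that
\begin{enumerate}
\item for each $i$ the sets $T_{i,1},\dots,T_{i,m}$ are pairwise disjoint; their union is denoted by $X_i$;
\item $\#(T_{j,t}\cap X_i)\le\eps\kappa$ for all $i\ne j$ and all $t$.
\end{enumerate}
For $K\ge1$, by $\eps(K,m,k)$ we denote the least $\eps$ for which a $(k,m,Km,\eps)$-system exists.
\end{Def}

The system $T_{i,t}=\{t\}$ shows that $\eps(K,m,k)\le1$.

\begin{Lem}\label{pad}
If a $(k_1,m_0,K_0m_0,\eps)$-system exists, $k\le k_1$ and $K\ge K_0(1+m_0/m)$, then $\eps(K,m,k)\le\eps$.
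\end{Lem}
\begin{proof}
Take the disjoint union of $\lceil m/m_0\rceil$ copies of the system and discard the superfluous subsets.
\end{proof}

\begin{Lem}\label{oper}
Let $K\ge1$, $\mu=\max_jm_j$, $\eps=\eps(K,\mu,k)$. There is a linear operator $P$ on $\R^{mk}$ of rank at most $Km$ such that
\begin{align}\label{oper_est}
\|x-Px\|_{\overline q,\infty}\le\eps\|x\|_{\overline q,1}\qquad\text{for all }x\text{ and all }\overline q.
\end{align}
\end{Lem}
\begin{proof}
Take a $(k,\mu,K\mu,\eps)$-system and consider the matrix $G$ with entries $\kappa^{-1}\#(T_{j,t}\cap T_{i,t'})$. It is a Gram matrix of vectors in $\R^X$, so its rank is at most $K\mu$. Its diagonal $\mu\times\mu$ blocks are identity matrices. For $i\ne j$ the block $G_{ji}$ is nonnegative, and its row and column sums do not exceed $\eps$. By Birkhoff's theorem, $G_{ji}$ is $\eps$ times a convex combination of partial permutation matrices.

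Let $P$ act as $G$ on the outer index and on an inner index of length $\mu$, and as the identity on the other indices. Then ${\rm rk}\,P\le Km$. A partial permutation of one index does not increase $\|\cdot\|_{\overline q}$. Hence $\|(x-Px)[j]\|_{\overline q}\le\eps\sum_{i\ne j}\|x[i]\|_{\overline q}$.
\end{proof}

\section{Construction of the systems}

In this section $k\ge2$, $\langle x,y\rangle=\sum_ix_iy_i$, and $\F_Q$ is the field of residues modulo a prime $Q$.

\begin{Lem}\label{cyclic}
Let $b\in\N$, $0<\eta<1$, $D=\lceil4\eta^{-2}\ln k\rceil$. There is a $(k,m_0,K_0m_0,1/b)$-system with $K_0\le b^2\frac{1+\eta}{1-\eta}$ and $m_0\le(bD)^{D+1}$.
\end{Lem}
\begin{proof}
By Hoeffding's inequality, two independent uniform points of $\{0,1\}^D$ satisfy $\bigl||x-x'|^2-D/2\bigr|>\eta D/2$ with probability at most $2e^{-\eta^2D/2}\le2k^{-2}$. Hence there is a set $\mathcal X\subset\{0,1\}^D$ of $k$ points for which the least value $\Delta$ and the greatest value $\Delta'$ of $|x-x'|^2$, $x\ne x'$, satisfy $\Delta'/\Delta\le\frac{1+\eta}{1-\eta}$.

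Let $h=b\Delta'$, $X=\{0,\dots,b-1\}\times\Z_h^D\times\Z_h$, and $F_x(u,y)=2\langle x,y\rangle-u|x|^2\in\Z_h$. For $x\in\mathcal X$, $c\in\Z_h^D$, $t\in\{0,\dots,\Delta-1\}$ we set
$$
T_{x,(c,t)}=\{(u,\;c+ux,\;F_x(u,c+ux)+t):\;0\le u\le b-1\}.
$$
For fixed $x$ these are $m_0=h^D\Delta$ disjoint sets of cardinality $b$. Their union is
$$
X_x=\{(u,y,z):\;z-F_x(u,y)\in\{0,\dots,\Delta-1\}\}.
$$
The $u$th point of $T_{x,(c,t)}$ lies in $X_{x'}$ if and only if
$$
t+2\langle x-x',c\rangle+u|x-x'|^2\in\{0,\dots,\Delta-1\}\pmod h.
$$
If $x\ne x'$ and $u>u'$, then $\Delta\le(u-u')|x-x'|^2\le h-\Delta$. So this inclusion holds for at most one $u$. Finally, $\#X/m_0=b^2\Delta'/\Delta$ and $\Delta'\le D$.
\end{proof}

In Lemma \ref{cyclic} the block size is about $k^{C\log\log k}$. The next lemma allows us to reach any polynomial relation between $k$ and $m$. It reduces the problem with $A^{rD}$ blocks to a problem on polynomials of bounded degree over a field whose size is only a power of $D$.

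\begin{Lem}\label{curves}
Let $Q$ be a prime, and let $r,D,A\in\N$, $D(A-1)^2<Q$. Let $U\subset\F_Q$, $\#U=\kappa\ge1$, and let $Y$ be a finite set. Suppose that for all $u\in U$, $z\in\F_Q$ we are given pairwise disjoint sets $S^u_{z,1},\dots,S^u_{z,m'}\subset Y$ of cardinality $\kappa'\ge1$ with union $Y^u_z$. Suppose also that
\begin{align}\label{local}
\sum_{u\in U}\#\bigl(S^u_{f(u),t}\cap Y^u_{g(u)}\bigr)\le\eps\kappa\kappa'
\end{align}
for all $t$ and all distinct polynomials $f,g\in\F_Q[u]$ of degree at most $3r-2$. Then there is a $(A^{rD},\,Q^Dm',\,\kappa Q^D\#Y,\,\eps)$-system.
\end{Lem}
\begin{proof}
Let $\mathcal X$ be the set of vector polynomials $x(u)=\sum_{l=0}^{r-1}x_lu^l$ with coefficients $x_l\in\{0,\dots,A-1\}^D$. Then $\#\mathcal X=A^{rD}$. For $x\in\mathcal X$ and $c,y\in\F_Q^D$ we set
$$
\gamma_{x,c}(u)=c+u^rx(u),\qquad F_x(u,y)=2\langle x(u),y\rangle-u^r\langle x(u),x(u)\rangle.
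$$
Let $x\ne x'$, $v=x-x'$. The polynomials $f(u)=F_x(u,\gamma_{x,c}(u))$ and $g(u)=F_{x'}(u,\gamma_{x,c}(u))$ have degree at most $3r-2$, and
\begin{align}\label{identity}
f(u)-g(u)=2\langle v(u),c\rangle+u^r\langle v(u),v(u)\rangle.
\end{align}
Let $v_l$ be the leading coefficient of $v$. The first term in \eqref{identity} has degree less than $r$. So the coefficient of $u^{r+2l}$ is $\langle v_l,v_l\rangle$. It is an integer between $1$ and $D(A-1)^2$, hence it is nonzero in $\F_Q$. Thus $f\ne g$ for every $c$.

Now let $X=U\times\F_Q^D\times Y$ and
$$
T_{x,(c,t)}=\bigcup_{u\in U}\{u\}\times\{\gamma_{x,c}(u)\}\times S^u_{F_x(u,\gamma_{x,c}(u)),\,t}.
$$
These sets have cardinality $\kappa\kappa'$. For fixed $x$ they are disjoint, since $c\mapsto\gamma_{x,c}(u)$ is injective for each $u$. If $(u,y,\zeta)\in X_{x'}$, then $\zeta\in Y^u_{F_{x'}(u,y)}$. Therefore $\#(T_{x,(c,t)}\cap X_{x'})$ does not exceed the left-hand side of \eqref{local}.
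\end{proof}

Taking $U=Y=\F_Q$, $m'=1$, $S^u_{z,1}=\{z\}$, we obtain
\begin{align}\label{basic}
\text{a }\bigl(A^{rD},\;Q^D,\;Q^{D+2},\;(3r-2)/Q\bigr)\text{-system}.
\end{align}

\begin{Sta}\label{order}
Let $K\ge1$, $a\ge1$.
\begin{enumerate}
\item If $k\le(Km)^a$ and $K\ge\log^3m$, then $\eps(K,m,k)\underset{a}{\lesssim}K^{-1/2}$.
\item If $100\log k\le\log m/\log\log m$, then $\eps(K,m,k)\lesssim K^{-1/2}$.
\item If $k\le(Km)^a$, then $\eps(K,m,k)\underset{a}{\lesssim}\min\{K^{-1/3},\;K^{-1/2}(\log\log m)^{1/2}\}$.
\end{enumerate}
\end{Sta}
\begin{proof}
Since $\eps(K,m,k)\le1$, we may assume that $K$ exceeds a large absolute constant. In assertion 2 we have $k\le m$, and we take $a=1$. By Bertrand's postulate, there is a prime $Q_0$ with $K/8\le Q_0^2\le K/2$.

{\bf Step 1: the case $m\le K$.} Here $k\le K^{2a}\le Q_0^r$, where $r=\lceil10a\rceil$. The graphs of the polynomials of degree less than $r$ over $\F_{Q_0}$ form a $(Q_0^r,1,Q_0^2,r/Q_0)$-system. By Lemma \ref{pad}, $\eps(K,m,k)\underset{a}{\lesssim}K^{-1/2}$, which gives all three assertions.

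From now on $m>K$. Then $m$ is large and $k\le m^{2a}$.

{\bf Step 2: choice of the parameters.} Let $Q$ be a prime with $\frac14\log^{3/2}m\le Q\le\sqrt m$. We set
$$
D=\Bigl\lfloor\frac{\log m}{2\log Q}\Bigr\rfloor,\qquad A=\bigl\lceil\sqrt{Q/D}\,\bigr\rceil,\qquad r=\lceil56a\rceil.
$$
Then $D\ge1$, $m^{1/4}\le Q^D\le\sqrt m$ and $D(A-1)^2<Q$. Since $D\le\log m\le(4Q)^{2/3}$ and $Q$ is large, we have $A\ge Q^{1/7}$. Hence
\begin{align}\label{many}
A^{rD}\ge m^{r/28}\ge k.
\end{align}

{\bf Step 3: assertion 1.} The prime $Q=Q_0$ is admissible in Step 2. From \eqref{basic}, \eqref{many} and Lemma \ref{pad} we get $\eps(K,m,k)\le3r/Q_0$.

So in assertions 2 and 3 we may assume that $K<\log^3m$.

{\bf Step 4: assertion 2.} Apply Lemma \ref{cyclic} with $\eta=1/2$, $b=\lfloor\sqrt{K/6}\rfloor$. In that lemma $K_0\le K/2$, $D\le13\log k$ and $bD\le13\log^{5/2}m$. Hence
$$
\log_2m_0\le14\log k\cdot7\log\log m\le\log m.
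$$
By Lemma \ref{pad}, $\eps(K,m,k)\le1/b$.

{\bf Step 5: assertion 3.} Take a prime $Q\in[\log^3m,\,2\log^3m]$ and define $D,A,r$ as in Step 2. Notice that $K\le Q$. We apply Lemma \ref{curves} in two ways.

First, let $m'=\lfloor\sqrt m\rfloor$. Since $m$ is large, assertion 2 gives a $(Q,m',K^{2/3}m',\eps')$-system with $\eps'\lesssim K^{-1/3}$. Let $Y$ be its ground set, and let $S^u_{z,t}$ be its subsets, indexed by $z\in\F_Q$ and independent of $u$. Take any $U$ with $\kappa=\lfloor K^{1/3}/2\rfloor$ elements. The equality $f(u)=g(u)$ holds for fewer than $3r$ points $u$. Hence \eqref{local} is true with $\eps=\eps'+3r/\kappa$. We have $Q^Dm'\le m$ and $\kappa\#Y\le Km'/2$. So Lemmas \ref{curves} and \ref{pad} yield $\eps(K,m,k)\underset{a}{\lesssim}K^{-1/3}$.

Second, let $\lambda=\lceil r\log Q\rceil$, $b=\lfloor\sqrt{K/(2\lambda)}\rfloor$. If $b=0$, the remaining estimate is trivial. Otherwise take $U$ with $\kappa=\lambda b$ elements, $Y=\{1,\dots,b\}$, $m'=1$, and $S^u_{z,1}=\{H_u(z)\}$, where the $H_u(z)$ are independent uniform elements of $Y$. Fix $f\ne g$. The number of $u$ with $f(u)\ne g(u)$ and $H_u(f(u))=H_u(g(u))$ is binomial with mean at most $\lambda$. It is at least $6\lambda$ with probability at most $(e/6)^{6\lambda}\le Q^{-6r}$. There are fewer than $Q^{6r}$ pairs $(f,g)$. Hence for some choice of the $H_u$ condition \eqref{local} holds with $\eps=(3r+6\lambda)/\kappa\le9/b$. Since $\kappa b\le K/2$ and $\lambda\underset{a}{\lesssim}\log\log m$, Lemmas \ref{curves} and \ref{pad} complete the proof.
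\end{proof}

\begin{Sta}\label{asympt}
Let $K\to\infty$, $K\le k$. Suppose that either {\rm a)} $\log k=o(\log m/\log\log m)$, or {\rm b)} $k\le m^{1/4}$ and $K\ge\log^7m$. Then $\eps(K,m,k)\le(1+o(1))K^{-1/2}$.
\end{Sta}
\begin{proof}
Fix $\eta\in(0,1/2)$. In both cases $k\le m^{1/4}$ eventually.

Let $K\ge\log^7m$. By the prime number theorem, there is a prime $Q\le\sqrt{K/(1+\eta)}$ with $Q\sim\sqrt{K/(1+\eta)}$. Let $D$ be the largest integer with $Q^{D+1}\le m$, and let $A=\lceil\sqrt{Q/D}\,\rceil$. Then $Q^D>m/K\ge m^{3/4}$ and $D\le K^{1/7}$. Hence, for large $K$, we have $A\ge Q^{1/3}$, $A^D\ge k$ and $Q^D\le\eta m$. From \eqref{basic} with $r=1$ and Lemma \ref{pad} we get $\eps(K,m,k)\le1/Q$.

Let $K<\log^7m$; then a) holds. Apply Lemma \ref{cyclic} with $b=\lfloor\sqrt{K(1-\eta)}/(1+\eta)\rfloor$. We get $K_0\le K/(1+\eta)$ and $m_0=m^{o(1)}\le\eta m$. Thus $\eps(K,m,k)\le1/b$.

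It remains to let $\eta\to0$.
\end{proof}

\section{Proof of the upper estimates}

Let $n\ge m$, $K=n/m$, $\mu=\max_jm_j$. By Lemma \ref{oper},
\begin{align}\label{up}
\lambda_n(B^{\overline m,k}_{\overline p,1},\,l^{\overline m,k}_{\overline q,\infty})\le R\,\eps(K,\mu,k).
\end{align}
We have $m^{1/d}\le\mu\le m$. So $k\le n^a$ implies $k\le(K\mu)^{ad}$, and $\log\mu/\log\log\mu\ge\log m/(d\log\log m)$. Now Theorem \ref{main} follows from \eqref{up} and Proposition \ref{order}, and Theorem \ref{sharp} follows from \eqref{up} and Proposition \ref{asympt}. Assertion 3 of Proposition \ref{order} gives assertion 1 of Theorem \ref{threshold}.

We turn to the upper estimate in Theorem \ref{inters}. It suffices to consider one ball $B^{m,k}_{p,\theta}$ with $\theta<\infty$. By assertion 2 of Proposition \ref{order}, there is an operator $P$ of rank at most $n$ satisfying \eqref{oper_est} with $\eps=CK^{-1/2}$, where $C\ge1$ is absolute. Let $x\in B^{m,k}_{p,\theta}$, $\tau=\eps^{1/\theta}$. Let $x'$ be obtained from $x$ by replacing with zeros all blocks of norm at most $\tau$. Then $\|x'\|_{p,1}\le\tau^{1-\theta}$, and
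$$
\|x-Px'\|_{p,\infty}\le\tau+\eps\tau^{1-\theta}=2\eps^{1/\theta}\le2CK^{-1/(2\theta)}.
$$

We give two applications. The first one concerns entrywise approximation of matrices.

\begin{Cor}
Let $N\le m^a$, and let $(c_{ij})$ be an $N\times N$ matrix such that $|c_{ij}|\le1$, and $c_{ij}=0$ for $|i-j|>m$. Then for each $\eps>0$ there is a matrix of rank at most $C(a,\eps)m$ whose entries differ from $c_{ij}$ by at most $\eps$.
\end{Cor}
\begin{proof}
Each row, extended by zeros, lies in $3B^{m,k}_{\infty,1}$ with $k=\lceil N/m\rceil$. Apply assertion 1 of Theorem \ref{threshold}.
\end{proof}

The second one concerns sequence spaces of the type that arises in the discretization of Besov classes with dominating mixed smoothness (see \cite{dir_ull}).

\begin{Cor}
Let $1\le p\le\infty$, $\beta\ge0$, $0<r<1/2$. Let $X$ be the space of families $x[j,i]\in\R^{2^j}$, $j\in\Z_+$, $1\le i\le(j+1)^\beta$, with finite norm $\sup_{j,i}\|x[j,i]\|_p$. Let $W=\{x:\;\sum_{j,i}2^{rj}\|x[j,i]\|_p\le1\}$. Then $d_n(W,X)\underset{r,\beta}{\asymp}\lambda_n(W,X)\underset{r,\beta}{\asymp}n^{-r}$.
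\end{Cor}
\begin{proof}
The lower estimate follows by restriction to one block of size $2^j\in(n,2n]$. For the upper estimate fix $J\in\N$. Assertion 2 of Proposition \ref{order} applies on all levels $j\ge j_0(\beta)$. The levels $j<j_0(\beta)$ are reproduced exactly, and the other levels $j>J$ are replaced by zero. On each remaining level we use Lemma \ref{oper} with $K=2^{2r(J-j)}$; the error there is $\lesssim2^{-rj}K^{-1/2}=2^{-rJ}$. Since $2r<1$, the total rank is $\underset{r,\beta}{\lesssim}2^J$.
\end{proof}

\section{Necessity of the polynomial growth}

Here we prove assertion 2 of Theorem \ref{threshold}. Transposition shows that $\lambda_n(B^{m,k}_{p,1},l^{m,k}_{p,\infty})$ does not change when $p$ is replaced by the conjugate exponent. So it suffices to consider the Kolmogorov width for $p<2$.

Let $\dim L\le Km$. Suppose that for each coordinate $v$ there is $y_v\in L$ with $\|y_v-e_v\|_{p,\infty}\le1/3$, where $e_v$ is the basis vector. We set $b=100K$ and may assume that $k\ge2b$.

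For a set $J$ of $b$ blocks, consider the orthogonal projection onto the restriction of $L$ to these blocks. Let $\tau_J(v)$ be its diagonal entries. Then
\begin{align}\label{lever}
y(v)^2\le\tau_J(v)\sum_{j\in J}|y[j]|^2\quad(y\in L),\qquad\sum_v\tau_J(v)\le Km.
\end{align}
Hence at least half of the blocks in $J$ contain a coordinate $v$ with $\tau_J(v)\le1/50$. Averaging over $J$, we find a set $J_0$ of $b-1$ blocks with the following property: at least half of the blocks $j\notin J_0$ contain a coordinate $v(j)$ with $\tau_{J_0\cup\{j\}}(v(j))\le1/50$. The number of such blocks is at least $k/4$.

Let $j\ne j'$ be two of them, and let $y=y_{v(j)}-y_{v(j')}$. Then $y(v(j))\ge1/3$ and $|y[j]|\le5/3$. By \eqref{lever},
$$
\sum_{i\in J_0}|y[i]|^2\ge\frac{50}{9}-\frac{25}{9}>1.
$$
Thus the restrictions of the vectors $y_{v(j)}$ to $J_0$ give at least $k/4$ points of $bB_p^{bm}$ with pairwise Euclidean distances greater than $1$.

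Choose $s=s(p,K)\in\N$ with $bs^{1/2-1/p}\le1/4$. Keeping only the $s$ largest coordinates moves each point by at most $1/4$. The new points have at most $s$ nonzero coordinates, lie in $bB_2^{bm}$, and are $1/2$-separated. Comparison of volumes gives $k/4\le(bm)^s(1+4b)^s$. This completes the proof.

\section{The lower estimate for an intersection of balls}

\begin{Sta}\label{spikes}
Let $K\ge1$, $s=\lfloor2\sqrt K\rfloor+1$, and let $m$, $k$ be sufficiently large in terms of $K$. For any subspace $L\subset\R^{mk}$ with $\dim L\le Km$ there is a sum $x$ of $s$ basis vectors from different blocks such that $\|x-y\|_{1,\infty}>1/4$ for all $y\in L$.
\end{Sta}

For such $x$ the vector $x\cdot\inf_\alpha\nu_\alpha s^{-1/\theta_\alpha}$ lies in the set \eqref{m_def}. Since $s\le3\sqrt K$, we get
$$
d_n(M,l^{m,k}_{1,\infty})\ge\frac1{12}\inf_{\alpha\in\mathcal A}\nu_\alpha K^{-1/(2\theta_\alpha)}.
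$$
Under the conditions of Theorem \ref{inters} we have $m\ge k\ge k_0(K)$. So the theorem follows from Proposition \ref{spikes}.

\begin{proof}[\bf Proof of Proposition \ref{spikes}]
Suppose the contrary. We set
$$
H=100K,\qquad\Theta=(1+H)^s,\qquad\delta=10^{-4}K^{-1},\qquad\eta=10^{-4}\Theta^{-2}.
$$
Restricting all vectors to the first blocks, we may assume that $k$ is a fixed large power of $2$ depending only on $K$. After that $m$ is taken large.

{\bf Step 1: choice of a set of blocks.} For a nonempty $J\subset\{1,\dots,k\}$, let $\E_j$ be the average over $j\in J$. We define an inner product on $L$ by
$$
(f,g)_J=\E_j\langle f[j],g[j]\rangle+\frac\delta k\sum_{j=1}^k\langle f[j],g[j]\rangle.
$$
Let $\det_J$ be its Gram determinant in a fixed basis of $L$. Then
\begin{align}\label{det_low}
{\det}_J\ge(1+1/\delta)^{-Km}\,{\det}_{\{1,\dots,k\}}.
\end{align}
For $\psi:J\to\R$ we define a self-adjoint operator $S_\psi$ on $L$ by
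$$
(S_\psi f,g)_J=\E_j\,\psi(j)\langle f[j],g[j]\rangle.
$$
We write $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm with respect to $(\cdot,\cdot)_J$.

Let $\psi$ equal $1$ on one half $J_+$ of $J$ and $-1$ on the other half $J_-$. Then $(f,g)_{J_\pm}=(({\rm Id}\pm S_\psi)f,g)_J$, and therefore
$$
{\det}_{J_+}{\det}_{J_-}=\det({\rm Id}-S_\psi^2)\,{\det}_J^2\le e^{-\|S_\psi\|_{HS}^2}\,{\det}_J^2.
$$
If $\|S_\psi\|^2_{HS}>\eta m$ for some such $\psi$, we replace $J$ by the half with the smaller determinant. We start from $\{1,\dots,k\}$. By \eqref{det_low}, this process stops after at most $2K\eta^{-1}\ln(1+1/\delta)$ steps. For large $k$ we obtain a set $J$ of even cardinality such that
\begin{align}\label{j_large}
\#J\ge100\,\Theta Hs^2
\end{align}
and $\|S_\psi\|_{HS}^2\le\eta m$ for all balanced sign functions $\psi$. These functions are the extreme points of the set $\{\psi:\;|\psi|\le1,\ \E_j\psi=0\}$. Hence
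\begin{align}\label{stable}
\|S_\psi-(\E_j\psi)S_1\|_{HS}^2\le\Theta^2\eta m\qquad\text{whenever }0\le\psi\le\Theta.
\end{align}
We fix this $J$, omit the subscript, and write $\|f\|^2=(f,f)$.

{\bf Step 2: representers of the coordinates.} Let $V=\{1,\dots,m\}\times J$. For $v\in V$ define $g_v\in L$ by $(g_v,f)=f(v)$, $f\in L$. Since $f(v)^2\le k\|f\|^2$, we have $\|g_v\|^2\le k$. For $v$ uniform in $V$ we have $\E_v(g_v,f)^2\le\|f\|^2/m$. This implies that, for any operator $S$ on $L$ and any $v'\in V$,
\begin{align}\label{repr}
\E_v\|Sg_v\|^2\le\frac{\|S\|_{HS}^2}{m},\qquad\E_v\|g_v\|^2\le K,\qquad\E_v\,g_v(v')^2\le\frac km.
\end{align}
Let $J'=\{j\in J:\;\E_v|g_v[j]|^2\le2K\}$. By \eqref{repr}, $\#J'\ge\#J/2$.

We set $h_v[j]=g_v[j]$ if $|g_v[j]|\le H$, and $h_v[j]=0$ otherwise. Let $w_v(j)=1+K^{-1/2}|h_v[j]|$. Then $1\le w_v\le1+H$, and
\begin{align}\label{trunc}
\E_vw_v(j)\le3,\qquad\E_v|g_v[j]-h_v[j]|\le2K/H\qquad(j\in J').
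\end{align}

Let $v_1,\dots,v_s$ be independent and uniform in $V$; expectation over them is denoted by $\E$. Let $\Omega$ be the event that they lie in different blocks. Its complement has probability at most $s^2/\#J$. On $\Omega$ we set $x=\sum_le_{v_l}$ and choose $y\in L$ with $\|x-y\|_{1,\infty}\le1/4$. Outside $\Omega$ we set $x=y=0$. In all cases
$$
|y[j]|\le5/4,\qquad\|y\|\le2,\qquad y(v_l)\ge\tfrac34\,1_\Omega.
$$
For $j\in J$ we define
$$
\psi_l(j)=1_{J'}(j)\prod_{l'\ne l}w_{v_{l'}}(j),\qquad z[j]=\sum_{l=1}^s\psi_l(j)\,h_{v_l}[j].
$$
The function $\psi_l$ is independent of $v_l$, and $0\le\psi_l\le\Theta$. The number $Z=\E\,\E_j\psi_l$ does not depend on $l$, and $Z\ge1/2$. We estimate
$$
\Sigma=\E\,\E_j\langle z[j],y[j]\rangle
$$
from both sides.

{\bf Step 3: the lower estimate for $\Sigma$.} Fix $l$ and write $g=g_{v_l}$, $\overline\psi=\E_j\psi_l$. We have
$$
\E_j\,\psi_l(j)\langle g[j],y[j]\rangle=\overline\psi\,(S_1g,y)+\bigl((S_{\psi_l}-\overline\psi S_1)g,\,y\bigr).
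$$
By the Cauchy--Schwarz inequality,
$$
(S_1g,y)=y(v_l)-\frac\delta k\sum_{j=1}^k\langle g[j],y[j]\rangle\ge\tfrac34\,1_\Omega-2\sqrt\delta\,\|g\|.
$$
By \eqref{stable} and \eqref{repr}, the expectation of $|((S_{\psi_l}-\overline\psi S_1)g,y)|$ is at most $2\Theta\sqrt\eta$. By \eqref{trunc}, replacing $g_{v_l}$ with $h_{v_l}$ changes the expectation by at most $4KZ/H$. Using \eqref{j_large}, \eqref{repr} and $Z\ge1/2$, we get
\begin{align}\label{sigma_low}
\frac\Sigma s\ge\frac34Z-\frac{\Theta s^2}{\#J}-2\sqrt{\delta K}\,Z-2\Theta\sqrt\eta-\frac{4K}{H}Z\ge0.69\,Z-0.03\ge\frac Z2.
\end{align}

{\bf Step 4: the upper estimate for $\Sigma$.} We have
$$
\langle z[j],y[j]\rangle\le\tfrac14\|z[j]\|_\infty+\langle z[j],x[j]\rangle.
$$
Since $\|z[j]\|_\infty\le s\Theta H$, the average of the last term over $j$ is at most $s^2\Theta H/\#J\le0.01$.

Write $z[j]=\Psi(j)\sum_lf_l$, where $\Psi=1_{J'}\prod_lw_{v_l}$ and $f_l=h_{v_l}[j]/w_{v_l}(j)$. Then $\Psi\le\Theta$ and $|f_l|\le\sqrt K$. By \eqref{trunc}, $\E\,\E_j\Psi\le3Z$. For each $t$, the second largest of the numbers $|f_1(t)|,\dots,|f_s(t)|$ does not exceed
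$$
\rho=\Bigl(\sum_{t'=1}^m\sum_{l<l'}f_l(t')^2f_{l'}(t')^2\Bigr)^{1/4}.
$$
Hence $\|\sum_lf_l\|_\infty\le\sqrt K+s\rho$. The vectors $f_l$ are independent and $|f_l(t)|\le|g_{v_l}(t,j)|$. So the last inequality in \eqref{repr} gives $\E\rho^4\le s^2k^2/m$. For large $m$ we obtain
\begin{align}\label{sigma_up}
\Sigma\le\frac34\sqrt K\,Z+\frac{\Theta s}{4}\Bigl(\frac{s^2k^2}{m}\Bigr)^{1/4}+0.01\le\sqrt K\,Z.
\end{align}

From \eqref{sigma_low} and \eqref{sigma_up} it follows that $s\le2\sqrt K$, contrary to the choice of $s$.
\end{proof}

\end{document}
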